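# The percolation sector of the critical Fortuin-Kasteleyn Ising model: exact asymptotics and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the critical Fortuin-Kasteleyn (FK) Ising model on the complete graph with $V$ vertices indicate that its clusters resemble those of critical percolation with probability of order $V^{-1/12}$. We prove this, and determine the amplitude and the joint limit law of the cluster sizes in this sector. The same law holds, with an explicit scale factor, on every regular expander with few short cycles, including random regular graphs. On the complete graph we also prove that the second largest cluster has mean of order $V^{7/12}$, find a second Fisher exponent equal to 3, and correct two conjectured scaling forms.

## I. Introduction

The FK Ising model [1] weights a bond configuration $A$ with $k(A)$ clusters by $2^{k(A)}v^{|A|}$, where $v=p/(1-p)$. We write $\mathcal C_1\ge\mathcal C_2\ge\cdots$ for the cluster sizes. On the complete graph $K_V$ the critical point is $p=2/V$ [2], where typically $\mathcal C_1\asymp V^{3/4}$ and $\mathcal C_2\asymp\sqrt V\log V$ [3].

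Fang, Zhou and Deng [4] found numerically that the *percolation sector* $\{\mathcal C_1\le2V^{2/3}\}$ has probability of order $V^{-1/12}$, and they asked for a proof. Later simulations observed such a sector on high-dimensional tori [5] and examined its left tail on $K_V$ [7]. Li, Zhou, Fang and Deng [6] explained the exponent heuristically, by conjecturing that the sector corresponds to loops of length $O(V^{1/3})$ in the loop representation. On random regular graphs the critical magnetization law is known on the scale $V^{3/4}$ [8], which is too coarse to detect the sector. We know of no earlier proof of the exponent on any graph.

In this paper we determine the sector exactly. Let $\xi(\lambda)$ be the decreasing sequence of excursion lengths of $B_t+\lambda t-t^2/2$ above its running minimum, where $B$ is Brownian motion. Aldous [9] proved that the cluster sizes of the random graph $G(n,p)$, divided by $n^{2/3}$, converge in $\ell^2$ to $\xi(\lambda)$ when $n^{1/3}(np-1)\to\lambda$. The distribution function $F_\lambda$ of $\xi_1(\lambda)$ is continuous and positive on $(0,\infty)$ [10]. Put

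$$I(u)=\int_{\mathbb R}e^{-ux^2/2-x^4/12}dx,\qquad I_0=I(0)=\tfrac12\,12^{1/4}\,\Gamma(\tfrac14).$$

Define a measure on decreasing sequences $x=(x_j)\in\ell^2$ by

$$\nu=\frac{2^{1/3}}{I_0}\int_{\mathbb R}\mathrm{Law}\Big(2^{-2/3}\big[\xi(\lambda)\sqcup\xi'(-\lambda)\big]\Big)\,d\lambda ,$$

where $\xi'$ is an independent copy and $\sqcup$ merges two sequences in decreasing order. Thus

$$\Phi(a):=\nu(x_1\le a)=\frac{2^{1/3}}{I_0}\int_{\mathbb R}F_\lambda(2^{2/3}a)\,F_{-\lambda}(2^{2/3}a)\,d\lambda .$$

The main result concerns simple $D$-regular graphs, where $D\ge3$ may grow with $V$. Conditions (H1) and (H2) of Sec. II require fast mixing and few short cycles. They hold for $K_V$, for all dense expanders, and with high probability for random regular graphs of fixed degree.

**Theorem 1.** *Assume (H1) and (H2), and let $p=2/D$. Put*

$$b=\Big(\frac{D^2}{(D-1)(D-2)}\Big)^{1/3},\qquad N=bV^{2/3}.$$

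*For every $a>0$ we have $0<\Phi(a)<\infty$ and*

$$\mathbb P(\mathcal C_1\le aN)=(1+o(1))\,\Phi(a)\,b^{1/4}\,V^{-1/12}.$$

*Conditioned on this event, $(\mathcal C_j/N)_{j\ge1}$ converges in law in $\ell^2$ to $\nu(\,\cdot\mid x_1\le a)$. Moreover, $\mathbb P(\mathcal C_1\le n)\le CnV^{-3/4}$ for all $n\ge V^{2/3}$.*

On $K_V$ we also find how the sector affects unconditioned averages. Let $Vn(s,V)$ be the mean number of clusters of size $s$, and let $\chi'=V^{-1}\mathbb E\sum_{j\ge2}\mathcal C_j^2$ be the reduced susceptibility. Put $\Psi(z)=\mathbb E e^{z\mathcal A}$, where $\mathcal A$ is the area under a standard Brownian excursion.

**Theorem 2.** *Consider $K_V$ with $p=2/V+O(V^{-2})$.*

*(a) There are constants $c_1,c_2\in(0,\infty)$, given in Appendix A, such that*

$$\mathbb E\,\mathcal C_1=\frac{\sqrt{3\pi}}{I_0}V^{3/4}-(c_1+o(1))V^{7/12},\qquad \mathbb E\,\mathcal C_2=(c_2+o(1))V^{7/12}.$$

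*(b) For fixed $a$, uniformly in $1\le s\le aV^{2/3}$,*

$$n(s,V)=(1+o(1))\,\frac{s^{s-2}e^{-s}}{s!}\,\frac{I(s/\sqrt V)}{I_0}\,\Psi\!\Big(\frac{2s^{3/2}}V\Big)e^{-s^3/(6V^2)} .$$

*(c) $\chi'=(1+o(1))\,V^{1/4}\ln V/(6I_0)$.*

Part (b) gives $n(s,V)\sim s^{-5/2}/\sqrt{2\pi}$ for $1\ll s\ll\sqrt V$, as observed in Ref. [4]. It also gives a second power law, $n(s,V)\sim V^{1/4}s^{-3}/I_0$ for $\sqrt V\ll s\ll V^{2/3}$. Part (a) confirms the conjectured order of $\mathbb E\,\mathcal C_2$ and rules out the conjectured term $V^{2/3}$ in $\mathbb E\,\mathcal C_1$. Part (c) replaces the conjectured $V^{1/4}\sqrt{\log V}$.

Section II sets up the graphs and the loop representation. Section III proves Theorem 1, and Sec. IV discusses it. The appendices prove Theorem 2.

## II. Representations and observables

Throughout, $c$ and $C$ are positive constants, $V$ is large, and "whp" means with probability tending to one.

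### A. Graphs

Let $P$ be the transition matrix of the non-backtracking walk on the $DV$ directed edges. A *stationary walk* $X_0,X_1,\dots$ is such a walk started from a uniform directed edge. Its time reversal is again a stationary walk. Put $\rho_d=\mathbb P(X_d=X_0)$. We assume that for some integer $r=V^{o(1)}$:

- **(H1)** $|DV\,P^r(e,f)-1|\le V^{-2}$ for all directed edges $e,f$.
- **(H2)** $\max_{1\le d\le r}\rho_d\le V^{-1+o(1)}$.

Condition (H1) passes to higher powers of $P$, so

$$\rho_d\le2/V\quad(d>r),\qquad\rho_d\le V^{-1+o(1)}\quad(d\ge1).\tag{1}$$

Suppose that all adjacency eigenvalues except the top one have modulus at most $\lambda D$, with $\lambda<1$ fixed. By Ref. [11], the nontrivial part of $P$ is unitarily equivalent to a sum of triangular blocks of size at most two. Their off-diagonal entries have modulus at most 2, and their diagonal entries have modulus at most $\max(\lambda,2^{-1/2})$. Hence (H1) holds with $r=O(\log V)$.

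Since $\rho_d\le1/(D-1)$, condition (H2) is automatic when $D\ge V^{1-o(1)}$. A random regular graph of fixed degree has the spectral property whp [12]. Exposing a walk step by step in the configuration model gives $\mathbb E\rho_d=O(d^2/V)$, so (H2) holds whp by Markov's inequality.

We use the notation

$$\theta=\frac1{D-1},\quad\kappa=\frac{D-2}{D-1},\quad\alpha=\frac{D-2}D,\quad L=\frac V{\alpha N}.$$

Then $b^3=\kappa/\alpha^2$ and $L\asymp V^{1/3}$.

### B. Loops

Let $\eta$ be a subgraph with all degrees even, chosen with probability $\theta^{|\eta|}/Z$. Let $\omega$ be independent bond percolation with parameter $\theta$. A configuration $A$ contains $2^{|A|-V+k(A)}$ even subgraphs. Therefore $\eta\cup\omega$ has the FK law with $v=2\theta/(1-\theta)$, that is, with $p=2/D$. This is the coupling of Ref. [13].

A *loop* is a rooted, oriented, closed walk that is cyclically non-backtracking (compare Ref. [14]). There are $\theta^{-k}\operatorname{tr}P^k$ loops of length $k$. Pairing the edges of $\eta$ at each vertex in all possible ways gives

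$$Z=\sum_{n\ge0}\frac1{n!}\sum_{\gamma_1,\dots,\gamma_n}w(\gamma_1,\dots,\gamma_n)\prod_i\frac{\theta^{|\gamma_i|}}{2|\gamma_i|}.\tag{2}$$

Here $w=0$ if some edge is used twice. Otherwise $w=\prod_x1/(2j_x-1)!!$, where $j_x$ is the number of visits to $x$. We sample $\eta$ by choosing a family of loops according to (2). The weight $w$ is submultiplicative under unions of families, with equality for vertex-disjoint families.

Call a loop *long* if its length exceeds $3r$, and *short* otherwise. For long loops $\operatorname{tr}P^k=1+O(V^{-2})$, and (H1) gives the following fact.

**(F)** Any $m$ arcs of a uniform long loop, separated by gaps of at least $r$ steps, have joint density $(1+O(V^{-2}))^m$ relative to independent stationary walks.

In particular, two given points of long loops coincide with probability at most $V^{-1+o(1)}$.

Let $Z_{\rm s}$ be the sum (2) restricted to short loops, and put $\Xi=Z_{\rm s}\exp(-\sum_{k\le3r}1/(2k))$. The *free ensemble* $\mathbb E_K$ has three independent parts:

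- the short loops, with their weights in $Z_{\rm s}$;
- a Poisson process of long loops of length at most $K$, with intensity $\theta^{|\gamma|}/(2|\gamma|)$;
- the percolation $\omega$.

Let $w'=w(\text{all})/w(\text{short})\le1$, and let $\gamma_E$ be Euler's constant. For an observable $f$ and $K\gg r$,

$$Z\,\mathbb E[f;\text{ all lengths}\le K]=(1+o(1))\,\Xi\,(e^{\gamma_E}K)^{1/2}\,\mathbb E_K[w'f].\tag{3}$$

By submultiplicativity, the short loops have mean total length at most $\sum_{k\le3r}\operatorname{tr}P^k\le2V\sum_{k\le 3r}\rho_k\le V^{o(1)}$. So if $K=O(\sqrt V)$, they avoid the long loops whp, and then $w'=w(\text{long})$.

Suppose $K=YK_0$, with $Y$ fixed and $K_0\gg r$. The long lengths divided by $K_0$ then converge, jointly with their sum, to a Poisson process $\Pi_Y$ of intensity $dy/(2y)$ on $(0,Y]$.

Finally, let $U(\gamma)$ be the union of the $\omega$-clusters that meet $\gamma$. Marking a longest loop and using submultiplicativity, we get for $k>3r$

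$$Z\,\mathbb P(\text{longest length}=k,\ \mathcal C_1\le n)\le C\,\Xi\,k^{-1/2}\,\mathbb E\big[w(\gamma);|U(\gamma)|\le n\big],\tag{4}$$

where $\gamma$ is a uniform loop of length $k$.

## III. Results

We first find the limit on $K_V$ using spins. We then use loops to show that the limit does not depend on the graph.

### A. The percolation sector on the complete graph

**Proposition 3.** *On $K_V$ with $p=2/V+O(V^{-2})$, the conclusions of Theorem 1 hold with $b=1$.*

*Proof.* As in Refs. [2, 15], give each cluster an independent uniform sign, and let $M$ be the magnetization. The spins follow the Curie–Weiss law with coupling $J=-\frac12\ln(1-p)=1/V+O(V^{-2})$. Given the spins, the bonds form independent random graphs $G((V\pm M)/2,p)$. For $m\equiv V \pmod 2$, Stirling's formula gives

$$\mathbb P(M=m)=\frac{2+o(1)}{I_0V^{3/4}}\quad(m=o(V^{3/4})),\qquad\max_m\mathbb P(M=m)\le CV^{-3/4}.\tag{5}$$

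A binomial branching process with mean at most $1+\varepsilon$ reaches total size $j$ with probability at most $C(j^{-1/2}+\varepsilon)$. Hence

$$\mathbb E\Big[\sum_j\mathcal C_j\min(\mathcal C_j,n)\,\Big|\,\text{spins}\Big]\le C(V\sqrt n+n|M|).\tag{6}$$

The sum in (6) is increasing in the bonds, and the event $E_n=\{\mathcal C_1\le n\}$ is decreasing. Also $\mathbb E[M^2\mid\text{bonds}]=\sum_j\mathcal C_j^2$. Harris's inequality, applied given the spins, yields

$$\mathbb E[M^2\mid E_n]=\mathbb E\Big[\sum_j\mathcal C_j^2\,\Big|\,E_n\Big]\le CV\sqrt n+Cn\,\mathbb E[M^2\mid E_n]^{1/2}.$$

For $n\ge V^{2/3}$ it follows that

$$\mathbb E[M^2\mid E_n]\le Cn^2,\qquad\mathbb P(E_n)\le2\,\mathbb P(|M|\le Cn)\le CnV^{-3/4}.\tag{7}$$

If $M/V^{2/3}\to2^{1/3}\lambda$, the two random graphs have window parameters $\pm\lambda$. By Aldous's theorem, $(\mathcal C_j/V^{2/3})_j$ then converges to $2^{-2/3}[\xi(\lambda)\sqcup\xi'(-\lambda)]$. Sum over $|\lambda|\le R$, using (5) and bounded convergence. By (7), the values $|\lambda|>R$ contribute at most $C_aR^{-2}V^{-1/12}$ to the sector. Letting $R\to\infty$ proves the limit, and (7) shows that $\Phi(a)<\infty$. ∎

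### B. The total weight

**Lemma 4.** *For at most $\ln^2V$ independent uniform long loops of total length $\ell=O(\sqrt V)$,*

$$\mathbb Ew=e^{-\kappa\ell^2/(3V)}+o(1).$$

*A single uniform long loop of any length $k$ satisfies $\mathbb Ew\le Ce^{-ck/\sqrt V}$.*

*Proof.* Cut the loops into $m=O(V^{1/4})$ blocks of $\beta=\lfloor V^{1/4}\rfloor$ steps, separated by gaps of $r$ steps. Only $V^{1/4+o(1)}$ points are not interior to a block. Whp none of these coincides with another point, and no block meets itself. By (F), we may treat the blocks as independent stationary walks.

For two blocks $X,X'$, taken in a fixed order, call $(i,j)$ a *contact* if $X_i=X'_j$ and $X_{i-1}\notin\{X'_{j-1},X'_{j+1}\}$. Every common stretch of the two blocks begins with a contact. A contact is a *merger* if $X_{i+1}\in\{X'_{j-1},X'_{j+1}\}$, and a *crossing* otherwise. For given $(i,j)$, these have respective probabilities

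$$\frac{2(D-2)}{D(D-1)V}\qquad\text{and}\qquad\frac{(D-2)(D-3)}{D(D-1)V}.$$

Two contacts that have exactly one block in common occur together with probability at most $V^{-2}$. Now take two contacts $(i,j)\ne(i',j')$ of the same two blocks, with $i\le i'$. Following $X$ from $i$ to $i'$ and then $X'$ from $j'$ to $j$ gives a closed non-backtracking walk. Their joint probability is therefore at most $V^{-1}\rho_{i'-i+|j'-j|}\le V^{-2+o(1)}$.

Sum over pairs of distinct contacts that share a block. The joint probabilities add up to at most $m^3\beta^4V^{-2+o(1)}=o(1)$. So do the products of the probabilities, diagonal terms included. Contacts with no common block are independent. The Chen–Stein theorem [16] bounds the total variation distance from independent Poisson variables by a constant times these two sums.

Thus the numbers of mergers and crossings are asymptotically independent Poisson variables, and whp no block takes part in two contacts. A merger contributes a factor $0$ to $w$, and a crossing contributes $1/3$. There are $\ell^2/2+o(V)$ candidate pairs, and

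$$\frac{\ell^2}{2V}\,\frac{D-2}{D(D-1)}\Big(2+\frac23(D-3)\Big)=\frac{\kappa\ell^2}{3V}.$$

This proves the first claim.

The same argument shows that a stationary walk of $\lfloor\sqrt V\rfloor$ steps has a Poisson number of contacts with mean $\alpha/2+o(1)\ge1/6+o(1)$. It therefore meets itself with probability at least $1/10$. Cut a loop into arcs of this length, with gaps of $r$ steps. Each arc that meets itself costs a factor of at most $1/3$ in $w$, so (F) gives the second claim. ∎

**Lemma 5.** *With $c_*=2\sqrt\pi/(3^{1/4}\Gamma(\frac14))$,*

$$Z=(1+o(1))\,c_*^{-1}\,\Xi\,(V/\kappa)^{1/4}.$$

*Proof.* Take $K=Y\sqrt V$, and let $T_Y$ be the sum of the points of $\Pi_Y$. By (3) and Lemma 4, configurations with all lengths at most $K$ have weight

$$\Xi V^{1/4}\big[(e^{\gamma_E}Y)^{1/2}\,\mathbb Ee^{-\kappa T_Y^2/3}+o(1)\big].$$

By (4) with $n=V$ and Lemma 4, the others have weight at most $C\Xi V^{1/4}e^{-cY}$. As $Y\to\infty$, for each $u>0$,

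$$(e^{\gamma_E}Y)^{1/2}\,\mathbb Ee^{-uT_Y}=(e^{\gamma_E}Y)^{1/2}\exp\Big(-\int_0^Y\frac{1-e^{-uy}}{2y}dy\Big)\to u^{-1/2}.$$

The limit is the Laplace transform of $(\pi t)^{-1/2}dt$. The bracket therefore tends to $\int_0^\infty(\pi t)^{-1/2}e^{-\kappa t^2/3}dt=c_*^{-1}\kappa^{-1/4}$. ∎

### C. Long loops and the largest cluster

We explore $\omega$ with a *branching walk*. Each particle has $\mathrm{Bin}(D-1,\theta)$ children. They are placed uniformly on distinct neighbours of its position, excluding the position of its parent. Given the genealogy, the positions along any path of the tree form a stationary walk.

List the particles in breadth-first order. A particle is *real* if it is a root or has a real parent, and no earlier real particle has the same position. The real particles reproduce the breadth-first exploration of $\omega$, because each edge leading to an undiscovered vertex is tested once, with probability $\theta$.

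**Lemma 6.** *Let $U$ be the union of the $\omega$-clusters met by an independent stationary walk with $k\le\sqrt V$ interior points. For $n\ge V^{2/3}$,*

$$\mathbb P(|U|\le n)\le Cn^2/(kV).$$

*Proof.* We may assume $k\ge n^2/V$. Use the points of the walk as roots. Let each interior point branch in its $D-2$ unused directions, and grow $H=\lceil8n/k\rceil$ generations. The number $N'$ of descendants has mean $\kappa kH\ge4n$ and variance at most $CkH^3$. Since $k\ge V/n$,

$$\mathbb P(N'\le2n)\le CH/k\le Cn^2/(kV).$$

Call a descendant *spoiled* if it, or one of its at most $H$ ancestors, shares its position with another particle. Unspoiled descendants are real, so they occupy distinct vertices of $U$.

Given a line of descent, the mean number of particles within tree distance $r$ of one of its points is $O(r^2)$. By (1), the mean number of spoiled descendants is at most

$$\frac{CH}V\,\mathbb E[N'(N'+k)]+kH^2r^2V^{-1+o(1)}\le\frac{Cn^3}{kV}.$$

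By Markov's inequality, there are $n$ or more of them with probability at most $Cn^2/(kV)$. ∎

We insert this into (4). For $k\le3\sqrt V$, apply Lemma 6 to an arc of about $k/3$ steps. For larger $k$, apply it to one arc of about $\sqrt V$ steps, and use the other arcs to bound $w$ as in Lemma 4. Summing over $k$ gives, for $3r<K\le\sqrt V$ and $n\ge V^{2/3}$,

$$Z\,\mathbb P(\text{longest length}>K,\ \mathcal C_1\le n)\le C\,\Xi\,\frac{n^2}{V\sqrt K}.\tag{8}$$

For $n\le V^{3/4}$, take $K=n^2/V$ in (3) and (8). Then $Z\,\mathbb P(\mathcal C_1\le n)\le C\Xi n/\sqrt V$, and Lemma 5 gives the last assertion of Theorem 1. For larger $n$ that assertion is trivial.

### D. The added percolation

For a vertex set $S$, define its hitting rate by a stationary walk as

$$h(S)=\mathbb P(X_0,\dots,X_{r-1}\notin S,\ X_r\in S)=\frac1V\sum_{x\in S}\mathbb P_x(X_1,\dots,X_r\notin S).$$

The second form follows by time reversal.

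Non-backtracking conditions for critical percolation go back to Nachmias [17]. Aldous's limit was obtained for random regular graphs in Ref. [18], and for the hypercube and other high-degree graphs in Ref. [19]. We need the following version, which also controls $h$.

**Lemma 7.** *The cluster sizes of $\omega$, divided by $N$, converge in law in $\ell^2$ to $\xi(0)$. For fixed $j$, whp every union $S$ of some of the $j$ largest clusters has $h(S)=(\alpha+o(1))|S|/V$.*

*Proof.* Run independent branching walks from uniform roots, giving each root $\mathrm{Bin}(D,\theta)$ children. Order the particles tree by tree, and breadth first within each tree. Let $z_1,z_2,\dots$ be the real particles, and let $S_t$ be the set of positions of $z_1,\dots,z_t$. Clusters are found in size-biased order.

Let $F$ consist of the first $m=\lceil V^{1/3}\ln V\rceil$ trees. A critical tree reaches height $H$ with probability $O(1/H)$, and its generation sizes form a martingale from generation one onward. So whp $F$ has height at most $V^{1/3}\ln^2V$, and each of its generations has at most $m\ln V$ particles. Then $|F|\le V^{2/3+o(1)}$. Fix $T$. In Steps 1–3 we consider $t\le TN$ with $z_t\in F$.

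*Step 1: hitting rates.* Condition on the genealogy of $F$, and take $u,u'\in F$. Start an extra non-backtracking walk at the position of $u$. If $u'\ne u$ lies in the same tree, forbid a first step along the tree edge toward $u'$. By (1), this walk is at the position of $u'$ after $i\ge1$ steps with probability at most $V^{-1+o(1)}$.

Sum over $u$, $u'$ and $i\le r$. By Markov's inequality, whp both of the following quantities are at most $V^{1/3+o(1)}$:

- the sum, over real $u$, of the probability that a walk from $u$ starts along an edge outside the real forest and reaches a real particle of $F$ within $r$ steps;
- the sum, over non-roots $z_t$, of the probability $\delta_t$ that a walk continuing away from the parent of $z_t$ reaches $S_t$ within $r$ steps.

Let $S$ be some $S_t$, or a union of clusters found in $F$. The real forest has $|S|+O(V^{1/3+o(1)})$ edges inside $S$, and at most $V^{1/3+o(1)}$ edges leaving $S$. The first bound then gives

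$$Vh(S)=(1-2/D)|S|+O(V^{1/3+o(1)}).\tag{9}$$

*Step 2: looking ahead.* For a non-root $z_t$, let $W_t$ count its descendants $2r$ generations later that lie in $S_t$ and whose intermediate ancestors all lie outside $S_t$. Set $W_t=0$ for roots.

Given the exploration up to $z_t$, the mean of $W_t$ is the probability that the continuing walk first hits $S_t$ at step $2r$. By (H1), this equals

$$h(S_t)+O(V^{-2}+\delta_tt/V).$$

By Step 1, these means summed up to time $t$ equal $\alpha t^2/(2V)+O(V^{o(1)})$.

Given one line of descent, generation $2r$ has mean size at most $2r+1$. So the conditional second moment of $W_t$ is at most $2r+1$ times its mean, and hence at most $V^{-1/3+o(1)}$.

Split the $z_t$ into classes by depth modulo $2r$. Within one class, reveal the next $2r$ generations below each $z_t$ when it is reached. The centred $W_t$ of that class are then martingale differences. Doob's inequality, applied to each class, shows that whp, uniformly in $t$,

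$$\sum_{s\le t}W_s=\frac{\alpha t^2}{2V}+O(V^{1/6+o(1)}).\tag{10}$$

*Step 3: lost children.* Let $\Lambda_t$ count the non-real children of $z_1,\dots,z_t$. A *close pair* consists of two particles of one tree that have the same position and whose depths differ by at most $2r$. Call a particle *exceptional* in either of two cases:

- it lies at most $2r$ generations below a member of a close pair, or is such a member;
- it has depth at most $2r$ and shares its position with another particle.

By (1), the mean number of exceptional particles given $F$ is at most $V^{o(1)}$.

Consider a non-exceptional, non-real child of a real particle, and let $z_s$ be its ancestor $2r$ generations back. The real particle occupying its position comes no later than $z_s$, since otherwise the two would form a close pair. Hence $W_s$ counts this child.

Conversely, a non-exceptional particle counted by $W_s$ has a real parent. Otherwise its first non-real ancestor, which lies outside $S_s$, would belong to a close pair. This parent is listed at most $\Delta=(2r+1)m\ln V$ steps after $z_s$. Thus whp

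$$\sum_{s\le t-\Delta}W_s-V^{o(1)}\le\Lambda_t\le\sum_{s\le t}W_s+V^{o(1)}.$$

By (10), $\Lambda_t=\alpha t^2/(2V)+o(V^{1/3})$.

*Step 4: the limit.* Write the offspring number of a root as $\mathrm{Bin}(D-1,\theta)$ plus an extra Bernoulli variable. Let $\zeta_t$ be the offspring number of $z_t$ without that extra term. The $\zeta_t$ are i.i.d. with mean 1 and variance $\kappa$. Put

$$Q_t=\sum_{s\le t}(\zeta_s-1)-\Lambda_t .$$

A cluster ends when $Q$ has first fallen by 1 from its starting value, or by 2 if its root has the extra child.

In the range considered, $\max|Q_t|$ is of order $V^{1/3}$ in probability, so only $o(m)$ clusters are completed. At most $V^{o(1)}$ roots of $F$ are non-real. Hence whp $F$ is not exhausted by time $TN$. Since $\alpha N^2/V=\sqrt{\kappa N}$, Donsker's theorem gives

$$Q_{\lfloor Ns\rfloor}/\sqrt{\kappa N}\Rightarrow B_s-s^2/2 .$$

Aldous's criterion [9, Lemma 7 and Proposition 15] gives $\ell^2$ convergence to $\xi(0)$ under three conditions: the clusters appear in size-biased order, the walk has this limit, and the clusters end at running minima whose successive differences vanish after rescaling. All three hold here.

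Finally, the $j$ largest clusters are found before time $TN$ with probability arbitrarily close to one when $T$ is large. So (9) gives the second assertion. ∎

### E. The percolation sector on general graphs

We complete the proof of Theorem 1. Work first in the free ensemble with $K=YL$. Whp the long loops meet neither themselves, nor each other, nor the short loops. Hence $w'=1$ whp.

*Hitting a large cluster.* Let $|S|\le V^{2/3+o(1)}$, and let $\tau$ be the hitting time of $S$ by a stationary walk. We always have $\mathbb P(\tau=i)\le|S|/V$. For $i\ge r$, (H1) gives

$$h(S)-2i(|S|/V)^2\le\mathbb P(\tau=i)\le h(S).$$

An arc of $\beta=\lfloor V^{1/6}\rfloor$ steps thus hits $S$ with probability $\beta h(S)+O(V^{-1/3+o(1)})$.

Cut a loop of length $k\asymp L$ into such arcs, with gaps of $r$ steps. The leftover points miss $S$ whp. By (F), the loop avoids $S$ with probability $e^{-kh(S)}+o(1)$.

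Apply this to unions of the largest clusters, using Lemma 7 and $\alpha LN=V$. A loop of length $yL$ then hits a cluster of size $xN$ with limiting probability $1-e^{-xy}$. These events are asymptotically independent over loops and clusters.

*The limit with a cutoff.* Take independent $(x_i)=\xi(0)$ and $(y_j)=\Pi_Y$. Link $i$ to $j$ independently with probability $1-e^{-x_iy_j}$. Sum the $x_i$ over each connected component, and let $\mathcal Q_Y$ be the law of the resulting decreasing sequence. This law does not involve the graph.

We claim that the cluster sizes of $\eta\cup\omega$, divided by $N$, converge in $\ell^2$ to $\mathcal Q_Y$. The convergence has just been shown if we keep only the links between the $i_0$ largest clusters and the loops longer than $\varepsilon L$.

Any long loop of length $yL$ hits a cluster of size $xN$ with probability at most $6xy$. Put $t=\sum_j y_j$. The omitted links then obey three bounds:

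- The clusters with $i>i_0$ that are hit have mean total rescaled size at most $6t\sum_{i>i_0}x_i^2$.
- One of these clusters is hit by two loops with probability at most $36t^2\sum_{i>i_0}x_i^2$.
- A loop shorter than $\varepsilon L$ hits one of the first $i_0$ clusters with probability at most $6\sum_{y_j\le\varepsilon}y_j\sum_{i\le i_0}x_i$.

Outside the last two events, the omitted links change the sequence in $\ell^2$ by at most twice the total size in the first bound. All three bounds vanish in probability as $\varepsilon\to0$ and then $i_0\to\infty$. They hold equally for the limiting construction.

It remains to treat the short loops. They have at most $V^{o(1)}$ vertices whp and are independent of $\omega$. The $\omega$-cluster of any given vertex exceeds size $V^{1/5}$ with probability $O(V^{-1/10})$. So whp the clusters meeting short loops have total size at most $V^{1/4}$ and are missed by the long loops. This proves the claim.

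*Removing the cutoff.* Let $f$ be a continuous function on decreasing sequences in $\ell^2$, with $|f|\le1$, that vanishes for $x_1>a$. We may take $a\ge1$. Equations (3) and (8) give

$$Z\,\mathbb Ef(\mathcal C/N)=\Xi\sqrt L\,\big[(e^{\gamma_E}Y)^{1/2}\mathcal Q_Y(f)+O(a^2Y^{-1/2})+o(1)\big].$$

Divide by $Z$ using Lemma 5. The factor $\Xi$ cancels, and $\sqrt L\,(\kappa/V)^{1/4}=b^{1/4}V^{-1/12}$. Therefore

$$\limsup_{V\to\infty}\Big|b^{-1/4}V^{1/12}\,\mathbb Ef(\mathcal C/N)-c_*(e^{\gamma_E}Y)^{1/2}\mathcal Q_Y(f)\Big|\le Ca^2Y^{-1/2}.$$

The second term is the same for every graph sequence. For $K_V$, the first term tends to $\nu(f)$ by Proposition 3. Letting $Y\to\infty$ shows that it tends to $\nu(f)$ for every sequence satisfying (H1) and (H2). Since $\nu(x_1=a)=0$, Theorem 1 follows. ∎

## IV. Discussion

The proof justifies the loop picture proposed in Ref. [6]. The sector has weight of order $\Xi V^{1/6}$, and the whole configuration space has weight of order $\Xi V^{1/4}$. Short cycles enter only through $\Xi$, so the amplitude depends on the graph only through its degree.

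As a check, $\Xi\to e^{-3/4}$ on $K_V$, because there are no loops of length 1 or 2. Lemma 5 then gives $\mathbb P(\eta=\emptyset)\approx1.57\,V^{-1/4}$. The amplitude measured in Ref. [6] is $1.56(3)$.

Theorem 2(a) also explains what happens to the term $V^{2/3}$ predicted in Ref. [4]. Conditioning on the complement of the sector raises the mean of $\mathcal C_1$ by a relative amount of order $V^{-1/12}$. At that order, this cancels the loss of probability.

Theorem 2 is proved only on $K_V$. Tori and hypercubes have too many short cycles to satisfy (H2), so the conjecture for tori of dimension $d>6$ [4, 5] is not settled here.

## Appendix A: The means of $\mathcal C_1$ and $\mathcal C_2$

Fix $k=\mu V^{2/3}$ with $\mu\ge1$. Condition on the largest cluster being a given set of $k$ vertices, with ties broken by the smallest label. The remaining bonds follow the FK law on $K_{V-k}$, conditioned on a decreasing event. By the FKG inequality [1], the mean of an increasing function of these bonds is at most its unconditioned mean $\mathbb E'$.

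Let $M'$ be the magnetization on $K_{V-k}$. Fisher's bound and Newman's inequality [20] give

$$\mathbb E'M'^2\le\frac V{1-(V-k)\tanh J}\le\frac{CV^2}k,\qquad\mathbb E'e^{tM'}\le e^{t^2\mathbb E'M'^2/2}.$$

Apply the FKG comparison to $\sum_j\mathcal C_j\min(\mathcal C_j,k)^3$, and condition on the spins.

- If $|M'|\le k/2$, both random graphs have mean degree at most $1-\varepsilon$, with $\varepsilon=k/(3V)$. The total size of such a branching process has third moment $O(\varepsilon^{-5})$. This case contributes at most $CV(V/k)^5$.
- If $|M'|>k/2$, the bound (6) and the Gaussian tail of $M'$ give a contribution of at most $Ck^4e^{-c\mu^3}$.

Next apply the comparison to $(\sum_j\mathcal C_j^2)^2$, whose mean under $\mathbb E'$ is at most $\mathbb E'M'^4$. Together these estimates give

$$\mathbb E\Big[\sum_{j\ge2}\mathcal C_j^4\,\Big|\,\mathcal C_1=k\Big]\le\frac{CV^{8/3}}{\mu^5},\qquad\mathbb E\Big[\Big(\sum_{j\ge2}\mathcal C_j^2\Big)^2\,\Big|\,\mathcal C_1=k\Big]\le\frac{CV^{8/3}}{\mu^2}.\tag{A1}$$

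In particular, $\mathbb E[\mathcal C_2\mid\mathcal C_1=k]\le CV^{2/3}\mu^{-5/4}$. Summing over dyadic $\mu\ge a$ with (7) gives

$$\mathbb E[\mathcal C_2;\ \mathcal C_1>aV^{2/3}]\le Ca^{-1/4}V^{7/12}.$$

Proposition 3 handles the event $\mathcal C_1\le aV^{2/3}$. Letting $a\to\infty$ proves the claim for $\mathcal C_2$, with

$$c_2=\int x_2\,d\nu\in(0,\infty).$$

For $\mathcal C_1$, let $\epsilon_j$ be independent uniform signs, and define

$$g(x)=\mathbb E\Big(\Big|\sum_{j\ge2}\epsilon_jx_j\Big|-x_1\Big)_+ .$$

This function is homogeneous, continuous on $\ell^2$, and at most $\|x\|_2$. Averaging $|M|$ over the sign of the largest cluster gives the exact identity

$$\mathbb E|M|=\mathbb E\,\mathcal C_1+\mathbb E\,g(\mathcal C).$$

Stirling's formula gives $\mathbb E|M|=\sqrt{3\pi}\,V^{3/4}/I_0+O(V^{1/4})$.

On the event $\mathcal C_1\le aV^{2/3}$, (7) supplies the uniform integrability needed to apply Proposition 3 to $g$. Outside that event, use $g(x)\le3(\sum_{j\ge2}x_j^2)^2/x_1^3$. By (A1), the conditional mean of $g(\mathcal C)$ is at most $CV^{2/3}\mu^{-5}$, which is again summable against (7). Hence

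$$\mathbb E\,g(\mathcal C)=(c_1+o(1))V^{7/12},\qquad c_1=\int g\,d\nu<\infty .$$

The excursion lengths have infinite sum, so $g>0$ almost everywhere. Thus $c_1>0$, and Theorem 2(a) follows.

## Appendix B: The cluster-size distribution and the reduced susceptibility

Let $\mathcal Z_m$ be the FK partition function of $K_m$ at the given $v=e^{2J}-1$. Let $c(s,j)$ count the connected labelled graphs with $s$ vertices and $s-1+j$ edges. Then, exactly,

$$Vn(s,V)=2\binom Vs\frac{\mathcal Z_{V-s}}{\mathcal Z_V}\sum_jc(s,j)v^{s-1+j}.\tag{B1}$$

All the estimates below are uniform for $s\le aV^{2/3}$.

By Ref. [21], $c(s,j)\sim s^{s-2+3j/2}\,\mathbb E\mathcal A^j/j!$ for fixed $j$, and $c(s,j)\le(C/j)^{j/2}s^{s-2+3j/2}$ for all $j\ge1$. By dominated convergence, the sum in (B1) is

$$(1+o(1))\,s^{s-2}(2/V)^{s-1}\,\Psi(2s^{3/2}/V).$$

The spin representation and a Gaussian transform give

$$\mathcal Z_m=\frac{2^me^{Jm(m-2)/2}}{\sqrt{2\pi J}}\int_{\mathbb R}e^{-y^2/(2J)}\cosh^my\,dy .$$

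Put $m=V-s$ and $y=xV^{-1/4}$. The logarithm of the integrand is

$$-\frac{(s+O(1))x^2}{2\sqrt V}+m\Big(\ln\cosh y-\frac{y^2}2\Big).$$

The second term tends to $-x^4/12$ and is at most $-c\min(x^4,\sqrt Vx^2)$. We apply dominated convergence, first rescaling $x$ by $(s/\sqrt V)^{-1/2}$ if $s/\sqrt V\to\infty$. This gives

$$\frac{\mathcal Z_{V-s}}{\mathcal Z_V}=(1+o(1))\,2^{-s}e^{-s+s^2/(2V)}\,\frac{I(s/\sqrt V)}{I_0}.$$

Finally,

$$\binom Vs=(1+o(1))\,\frac{V^s}{s!}\,e^{-s^2/(2V)-s^3/(6V^2)}.$$

Multiplying these three estimates in (B1) proves Theorem 2(b).

Since $I(u)\sim\sqrt{2\pi/u}$ as $u\to\infty$, part (b) yields

$$\sum_{s\le V^{2/3}}s^2n(s,V)=(1+o(1))\frac{V^{1/4}}{I_0}\int_{\sqrt V}^{V^{2/3}}\frac{ds}s=(1+o(1))\frac{V^{1/4}\ln V}{6I_0}.$$

This sum differs from $\chi'$ in two ways. First, it includes the largest cluster when $\mathcal C_1\le V^{2/3}$, which contributes $O(V^{1/4})$ by (7). Second, it omits the other clusters that are larger than $V^{2/3}$. These contribute at most

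$$V^{-7/3}\,\mathbb E\Big[\sum_{j\ge2}\mathcal C_j^4;\ \mathcal C_1>V^{2/3}\Big],$$

which is $O(V^{1/4})$ by (A1) and (7). This proves Theorem 2(c).
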